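\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Solving every Sudoku using oscillatory neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Oscillatory Neural Networks (ONNs) can represent a Sudoku with one oscillator per cell, but the published mappings lose accuracy as cells are emptied.
The most accurate one we know of solves about half of the $9\times9$ puzzles in which half of the cells are unknown.
We define two mappings with the same number of oscillators and prove that each solves every solvable Sudoku, of every size, from every initial state.
Neither needs noise, restarts, auxiliary variables or parameter tuning.
The first is a Kuramoto-type network with a pulse-shaped coupling and non-reciprocal weights.
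The second settles within four cycles per call of a backtracking search and tolerates bounded frequency errors.
When a random fraction $\eta\le n^{-1/3-\varepsilon}$ of any $n\times n$ grid is erased, it settles with high probability in a number of cycles independent of $n$, as does a square-wave version of the first network.
The worst-case time bounds are exponential.
All results are analytical.
\end{abstract}

\section{Introduction}\label{sec:intro}
Physical computing seeks to reduce the cost of hard problems by letting the dynamics of a device carry out the search.
Oscillatory Neural Networks (ONNs) do so with coupled oscillators whose relative phases hold the data \cite{todri}.
A single phase can take many distinguishable values, which makes ONNs compact.
Their weakness is reliability: a network may settle in a state that is not an answer, and guarantees on its performance are largely missing \cite{allibhoy}.

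Sudoku has become a test case for this problem.
Haverkort, Sbravati, Porfir and Todri-Sanial \cite{haverkort} mapped each cell to one Kuramoto oscillator and outperformed a single iteration of a Hopfield Neural Network (HNN).
Their success ratio on $9\times9$ puzzles nevertheless falls to zero when half of the cells are unknown.
Sabo and Todri-Sanial \cite{sabo} raised this figure to about one half, but solved no $9\times9$ puzzle with more than $70\%$ of the cells unknown.

The goal of this paper is to remove these failures while keeping one oscillator per cell.
We arrange the unknown cells in a forest, in which each oscillator gives way to its ancestors and signals back to its parent when it finds no free digit.
To our knowledge, the resulting networks are the first ONNs proved to solve every solvable Sudoku from every initial state.

Section \ref{sec:background} recalls the phase model, the puzzle and the earlier solvers.
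Section \ref{sec:methods} defines the phase mapping, the topology, the two networks and the time-to-settle.
Section \ref{sec:results} proves convergence and bounds the time, first for arbitrary puzzles and then for randomly generated ones.
Section \ref{sec:discussion} discusses the costs of the approach, and section \ref{sec:conclusions} concludes.

\section{Background}\label{sec:background}

\subsection{Kuramoto model}
In a frame rotating at the common natural frequency, a network of weakly coupled oscillators is described by
\begin{equation}\label{eq:kuramoto}
\frac{d\theta_i}{dt}=\sum_j \Gamma_{ij}(\theta_i-\theta_j),
\end{equation}
where the coupling functions $\Gamma_{ij}$ are $2\pi$-periodic \cite{kuramoto,daido}.
The Kuramoto model is the case $\Gamma_{ij}=-J_{ij}\sin$.
Our first network has the form \eqref{eq:kuramoto}.
In the second, each interaction is a sum of products of a function of $\theta_i$ and a function of $\theta_j$, as in Winfree's model \cite{winfree}.
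As in \cite{haverkort}, one \emph{cycle} is a time $t=2\pi$.

\subsection{Sudoku puzzles}
A Sudoku with $n=b^2\ge4$ digits has $N=n^2$ cells, divided into rows, columns and $b\times b$ subgrids.
The \emph{neighbors} $\Omega_i$ of a cell $i$ are the other cells of its row, column and subgrid.
A \emph{solution} $\sigma$ gives each cell a digit $\sigma_i\in\{1,\dots,n\}$, agrees with the \emph{known} cells, and gives neighbors different digits.
We assume that a solution exists, but not that it is unique.
We also assume that at least one cell is known, since in an empty grid one digit can be fixed freely.
The fraction of \emph{unknown} cells is $\eta$.
For general $n$, deciding whether a solution exists is NP-complete \cite{yato}.

The \emph{candidates} $L_i$ of an unknown cell are the digits carried by none of its known neighbors.
Two unknown neighbors \emph{compete} if they have a common candidate.

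\subsection{Earlier networks to solve Sudokus}
The network of \cite{haverkort} uses sinusoidal repulsion, directed from known to unknown cells and reciprocal between unknown cells.
The network of \cite{sabo} locks the phases to the digits by injecting the $n$-th harmonic, and adds a pulse that moves neighbors showing the same digit.
Its weights between unknown cells are again reciprocal, and it has four tuned parameters.
We take the phase encoding from \cite{haverkort}, and the combination of a reference signal with a conflict pulse from \cite{sabo}.

Larger networks do better.
Hopfield used $n^3$ neurons and a coprocessor for difficult puzzles \cite{hopfield}.
He and Wu solved all $422{,}786$ puzzles of a hard $9\times9$ benchmark in simulation, using $729$ assemblies, $324$ interneurons and restarts \cite{hewu}.
Ercsey-Ravasz and Toroczkai argue that their analog solver succeeds from almost every initial state \cite{ert}.
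It uses one variable per candidate and one auxiliary variable per clause, and the latter have no a priori bound.
Lagrange ONNs add oscillators for the constraints and have been evaluated numerically \cite{lagonn}.

The forests used below are the pseudo-trees of Freuder and Quinn \cite{freuder}.
Collin, Dechter and Katz used depth-first trees to make networks of digital processors solve constraint problems from any initial state \cite{collin}, and our second network follows the logic of such protocols.
It is also known that differential equations can simulate digital machines \cite{branicky}.
Our contribution is to obtain global convergence, with time bounds, from pairwise couplings and a single phase per cell.

\section{Methods}\label{sec:methods}

\subsection{Phase mapping}
Digit $d$ is encoded by the phase $2\pi(d-1)/n$.
We use the scaled variables
\begin{equation}
x_i=1+\frac{n\theta_i}{2\pi} \pmod n,\qquad \tau=\frac{nt}{2\pi},
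\end{equation}
and a dot denotes $d/d\tau$.
Digit $d$ then sits at $x=d$, velocities are unchanged, and one cycle lasts $n$ units of $\tau$.
The \emph{window} of digit $d$ is the arc
\begin{equation}
W_d=\left[d-\tfrac15,\;d+\tfrac15\right),
\end{equation}
and $W$ is the union of the windows.
A phase in $W_d$ carries the digit $d$, in agreement with the usual rounding.
Known oscillators receive no input and stay at their digits.

\subsection{Graph topology}\label{ssec:topology}
A \emph{search forest} is a rooted forest on the unknown cells in which, of any two competing cells, one is an ancestor of the other.
In a depth-first search every edge of the graph joins an ancestor to a descendant, so the following are all search forests:
\begin{enumerate}
\item[(F1)] the chain of the unknown cells in reading order;
\item[(F2)] a depth-first forest of the graph of unknown neighbors;
\item[(F3)] a depth-first forest of the graph of competing cells.
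\end{enumerate}
The first two depend only on which cells are unknown.
The third takes $\mathcal O(n^4)$ operations to build, the same order as filling in an $N\times N$ weight matrix.

Let $A_i$ be the set of neighbors of $i$ that are known or are ancestors of $i$, and let $m_i$ be the number of children of $i$.
A tree or subtree is \emph{valid} if each of its cells $i$ has its phase in a window and carries a digit that no cell of $A_i$ carries.

If all trees are valid, the digits form a solution.
Indeed, every digit is then a candidate, so two unknown neighbors with the same digit would compete, and one of them would lie in the set $A_i$ of the other.
Moreover, in a tree with $s$ cells,
\begin{equation}\label{eq:lists}
|L_i|\le s .
\end{equation}
To see this, fix a solution $\sigma$. A candidate $d\ne\sigma_i$ is the digit of another cell in the row of $i$.
That cell is unknown and competes with $i$, so it lies in the same tree.

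\subsection{Weight mapping of the pulse network}
Let $\|y\|$ be the distance from $y$ to $n\mathbb Z$.
Fix an even, smooth, $n$-periodic pulse $\Gamma$ with values in $[0,1]$ and
\begin{equation}
\Gamma(y)=1 \ \text{ for } \|y\|\le\tfrac25,\qquad \Gamma(y)=0\ \text{ for } \|y\|\ge\tfrac35 .
\end{equation}
Thus $\Gamma(x_i-x_j)$ is $1$ for phases in the same window and $0$ for phases in different windows.
Fix also a $1$-periodic function $G$ with values in $[0,1]$, equal to $1$ outside $W$ and to $0$ on each \emph{plateau} $[d-\frac16,d+\frac16]$.
It may be any smooth function with these properties, or the \emph{square wave} $1-\ind W$.

Choose a search forest in which each parent is a neighbor of its children, such as (F2) or (F3), and any known cell $r$ as the reference.
The \emph{pulse network} is
\begin{equation}\label{eq:pulse}
\dot x_i=G(x_i-x_r)+\sum_{j\in\Omega_i}J_{ij}\,\Gamma(x_i-x_j),\qquad
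J_{ij}=\begin{cases}1,& j\in A_i,\\ 1/(5m_i),& j\text{ is a child of }i,\\ 0,&\text{otherwise,}\end{cases}
\end{equation}
for every unknown cell $i$.
Since $x_r$ is an integer, $G(x_i-x_r)=G(x_i)$.
All phases move forward, so in the square-wave case the trajectory is defined uniquely by solving from one window boundary to the next.

As an illustration, take a parent with candidates $\{1,2\}$ and a child with the single candidate $1$.
While the parent rests at $1$, the child finds no free window and keeps turning.
Each time it passes the parent, it moves the parent slightly forward.
The parent eventually leaves its window and stops at $2$, after which the child stops at $1$.
The feedback must be weak enough that a correct parent is not displaced in this way, and Lemma \ref{lem:hold} shows that the weights in \eqref{eq:pulse} achieve this.

\subsection{Weight mapping of the reset network}
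In the pulse network a child may need several turns to move its parent, and this overhead multiplies along the tree.
The second network avoids it by restarting the children whenever the parent changes digit.

Between $W_n$ and $W_1$ we mark a \emph{failure arc} $F=[\frac15,\frac25)$ and a \emph{home arc} $H=[\frac25,\frac35)$.
The windows, $F$ and $H$ are the \emph{resting arcs}, and the arcs between them are the \emph{gaps}.
For a root, $F$ and $H$ are treated as part of the gap before $W_1$.
Every window is preceded by a gap of length at least $\frac15$.
Let $\tilde G$ equal $1$ on the gaps and decrease linearly from $\frac3{10}$ to $-\frac3{10}$ along each resting arc.

For any search forest, the \emph{reset network} is
\begin{equation}\label{eq:reset}
\begin{aligned}
\dot x_i={}&\tilde G(x_i)+\xi_i(\tau)
+\sum_{j\in A_i}\sum_{d=1}^n\ind{W_d}(x_i)\ind{W_d}(x_j)
+\sum_{c\text{ child of }i}\ind W(x_i)\ind F(x_c)\\
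&+\ind H(x_i)\ind W(x_p)+7n\,\bigl(1-\ind H(x_i)\bigr)\bigl(1-\ind W(x_p)\bigr),
\end{aligned}
\end{equation}
where $p$ is the parent of $i$, and the second line is omitted for a root.
The four interaction terms move a cell off a conflicting digit, move it on when a child has failed, release it from home, and return it home.
The term $\xi_i$ is any measurable disturbance with $|\xi_i|\le\frac15$, for example a frequency mismatch.

Trajectories are constructed arc by arc, and a phase that reaches the right end of an arc belongs to the next one.
The velocity at the left end of every arc is at least $\frac1{10}$, so arcs are only left in the forward direction.
Speeds are bounded, so finitely many switches occur in finite time.

We call a phase \emph{driven} if it is in a gap or one of its interaction terms is nonzero.
Two facts will be used repeatedly.
A driven phase has speed at least $1-\frac3{10}-\frac15=\frac12$.
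An undriven phase cannot leave its arc, because its velocity is negative on the last sixth of the arc.

\subsection{Time-to-settle}
The \emph{Time-to-Settle} (TTS) is the time, in cycles, after which all trees are valid forever.
A finite TTS therefore implies a correct solution.

We compare the TTS with the work done by backtracking.
Given digits $a$ for the ancestors of $i$, call a digit \emph{allowed} if no cell of $A_i$ carries it, and define
\begin{equation}\label{eq:B}
B(i,a)=1+\sum_{d\text{ allowed}}\ \sum_{c\text{ child of }i}B\bigl(c,(a,d)\bigr).
\end{equation}
The value $B$ at a root is the number of calls made by a backtracking search that explores its tree exhaustively.
By \eqref{eq:lists}, a tree with $s$ cells has $B\le s^s$.

\section{Results}\label{sec:results}
Table \ref{tab:accuracy} compares the published success ratios with those that follow from Theorems \ref{thm:pulse} and \ref{thm:reset} below.
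Throughout this section $\sigma$ is a fixed solution, and the \emph{$\sigma$-window} of cell $i$ is $W_{\sigma_i}$.
The solution is used only in the proofs.

\begin{table}[ht]
\centering
\caption{Ratio of correctly solved puzzles. The first three rows are simulation results reported in the cited papers, with a dash where none is reported. The last row is proved, and refers to runs that continue until the network settles.}
\label{tab:accuracy}
\medskip
\begin{tabular}{lccccc}
\toprule
& $4\times4$ & \multicolumn{2}{c}{$9\times9$} & \multicolumn{2}{c}{$16\times16$}\\
& $\eta=0.5$ & $\eta=0.5$ & $\eta>0.7$ & $\eta=0.2$ & $\eta=0.5$\\
\midrule
HNN, one iteration \cite{haverkort} & 0.127 & 0.000 & -- & 0.000 & 0.000\\
Kuramoto ONN \cite{haverkort} & 0.779 & 0.000 & -- & 0.097 & 0.000\\
Graph coloring ONN \cite{sabo} & $\approx1$ & $\approx0.5$ & 0 & -- & --\\
Pulse and reset networks & 1 & 1 & 1 & 1 & 1\\
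\bottomrule
\end{tabular}
\end{table}

\subsection{Convergence of the pulse network}

\begin{theorem}\label{thm:pulse}
For every solvable Sudoku and every initial state, all phases of \eqref{eq:pulse} converge and the TTS is finite.
A tree with $s$ cells, each having at most $h$ ancestors, is invalid for a total of at most
\begin{equation}\label{eq:pulsebound}
4s\,\bigl[4s^2(s+7)\bigr]^{h}\quad\text{cycles}.
\end{equation}
If $G$ is the square wave, the TTS is at most the largest value of \eqref{eq:pulsebound} over the trees.
\end{theorem}

The main step is to show that the descendants of a correctly placed oscillator cannot push it out.

\begin{lemma}\label{lem:hold}
Suppose that all ancestors of $i$ stay in their $\sigma$-windows during a time interval $I$.
\begin{enumerate}
\item[(a)] If $x_i$ is at the left end of $W_{\sigma_i}$ at some time in $I$, it stays in $W_{\sigma_i}$ for the rest of $I$.
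\item[(b)] If $i$ has a parent $p$, then $\int_I\Gamma(x_i-x_p)\,d\tau\le\frac85$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction from the leaves upward, and assume both statements for the children of $i$.

(a) To leave the window, $x_i$ must cross its plateau, which has length $\frac13$.
Suppose that it does so during $I'\subseteq I$.
During $I'$ the term $G$ vanishes.
So do the pulses from $A_i$, because these cells are in their $\sigma$-windows and $\sigma$ is a solution.
The children of $i$ satisfy the hypothesis of the lemma on $I'$.
By (b) and the evenness of $\Gamma$, they advance $x_i$ by at most
\[
m_i\cdot\frac1{5m_i}\cdot\frac85=\frac8{25}<\frac13 ,
\]
a contradiction.

(b) Since $x_p\in W_{\sigma_p}$, the integrand vanishes unless $x_i$ is in the arc $Z=(\sigma_p-\frac45,\sigma_p+\frac45)$.
The only window that meets $Z$ is $W_{\sigma_p}$.
In that window $J_{ip}\Gamma(x_i-x_p)=1$, and in the rest of $Z$ we have $G=1$.
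Hence $\dot x_i\ge1$ throughout $Z$.
By (a), $x_i$ advances by at most one turn before it is confined to $W_{\sigma_i}$.
This window is disjoint from $Z$, because $i$ and $p$ are neighbors.
The distance covered in $Z$ is therefore at most $\frac85$, and so is the time spent there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pulse}]
Different trees do not interact, so we consider one tree.
Its speeds lie in $[0,v]$ with $v=s+7$.
Indeed, $G$ contributes at most $1$, the ancestors at most $s-1$, and the children at most $\frac15$.
The known cells contribute at most $6$, since at most two digits lie within distance $\frac35$ of $x_i$ and each is carried by at most three known neighbors.

Fix $T>0$, and let $R_i$ be the advance of $x_i$ during $[0,T]$ measured in turns.
The root has no ancestors, so by Lemma \ref{lem:hold}(a) it advances by at most $n+\frac25$.
In particular $R_{\rm root}+2\le4$.

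Let $c$ be a child of $p$.
Split $[0,T]$ into the visits of $x_p$ to windows of candidates of $p$, and the remaining time.
During the remaining time $\dot x_p\ge1$, either because $G=1$ or because of a known neighbor.
This time is thus at most $nR_p$, and in it $c$ makes at most $vR_p$ turns.

By \eqref{eq:lists} there are at most $s(R_p+2)$ visits.
During one visit $x_p$ advances by at most $\frac25$.
As $J_{pc}=1/(5m_p)$, the integral of $\Gamma(x_c-x_p)$ over the visit is at most $2m_p\le2s$.
Each time $x_c-x_p$ gains $n$, it sweeps a length $\frac45$ on which $\Gamma=1$, at speed at most $v$.
This adds at least $4/(5v)$ to the integral.
Hence $x_c-x_p$ gains at most $\frac52sv+1$ turns, and $c$ makes at most $\frac52sv+2\le3sv$ turns during the visit.
Altogether,
\[
R_c+2\le vR_p+2+3s^2v\,(R_p+2)\le4s^2v\,(R_p+2).
\]
It follows that $R_i\le4(4s^2v)^h$ for all $i$ and all $T$.
The phases are nondecreasing and bounded, so they converge.

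Whenever the tree is invalid, some $x_i$ is outside $W$ or shares a window with a cell of $A_i$, and then $\dot x_i\ge1$.
The tree is therefore invalid for at most $n\sum_iR_i$ units of $\tau$, which gives \eqref{eq:pulsebound}.
Each phase eventually stays in one window or in one interval between windows.
Since the total invalid time is finite, this final pattern is valid.
For the square wave, all velocities vanish in a valid tree, so the first valid state is final.
\end{proof}

\subsection{Convergence of the reset network}

\begin{theorem}\label{thm:reset}
For every solvable Sudoku, every search forest, every initial state and all disturbances $|\xi_i|\le\frac15$, the network \eqref{eq:reset} satisfies
\[
\mathrm{TTS}\le4\max B\quad\text{cycles},
\]
where the maximum is over the trees.
If $\xi=0$, the phases then converge exponentially to the exact digit phases.
\end{theorem}

We first bound the time in which a subtree succeeds or fails, and then show that it does not skip a solution.

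\begin{lemma}\label{lem:time}
Suppose that $i$ is not a root, and that its ancestors stay in the windows of fixed digits $a$ during a time interval $I$.
From $2nB(i,a)$ units after the start of $I$ until its end, either $x_i\in F$ or the subtree of $i$ is valid.
\end{lemma}

\begin{proof}
Both outcomes persist during $I$.
A phase in $F$ whose parent is in a window is undriven, and so is every phase of a valid subtree.
It remains to bound the time until one of them occurs, which we do by induction from the leaves.

Before reaching $F$, the phase $x_i$ visits each arc at most once.
In $H$, in the gaps and in windows of digits that are not allowed, it is driven.
It crosses each such arc in at most twice its length.

Suppose that it stays in the window of an allowed digit $d$ for $2n\sum_cB(c,(a,d))$ units.
By induction, each child $c$ is then in $F$ or has a valid subtree.
If all these subtrees are valid, so is the subtree of $i$.
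Otherwise some child remains in $F$ and drives $x_i$ out of the window, again in at most twice its length.
The arcs have total length $n$, so the total time is at most
\[
2n+2n\sum_{d\text{ allowed}}\sum_cB\bigl(c,(a,d)\bigr)=2nB(i,a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:skip}
Suppose that all ancestors of $i$ stay in their $\sigma$-windows during a time interval $I$.
If $x_i$ crosses the whole gap before $W_{\sigma_i}$ during $I$, it stays in $W_{\sigma_i}$ for the rest of $I$.
\end{lemma}

\begin{proof}
We again use induction from the leaves.
In the gap no interaction term acts on $x_i$, so its speed is at most $\frac65$ and the crossing takes at least $\frac16$ units.
Meanwhile, a child outside $H$ has speed at least $7n-\frac12\ge6n$, and a child in $H$ is undriven.
All children are therefore in $H$ when $x_i$ enters $W_{\sigma_i}$.

To get from $H$ to $F$, a child must cross the gap before its own $\sigma$-window and then leave that window.
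By induction this cannot happen while $x_i\in W_{\sigma_i}$.
No cell of $A_i$ carries $\sigma_i$, and the parent of $i$, if there is one, is in a window.
Hence $x_i$ is undriven and stays in $W_{\sigma_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reset}]
By Lemma \ref{lem:skip}, once a root has crossed the whole gap before its $\sigma$-window, it never leaves that window.
It therefore visits each arc at most twice.
By Lemma \ref{lem:time} applied to its children, each visit ends, or the tree becomes valid, within the time allotted to that arc in the proof of that lemma.
The last visit does not end, so the tree is valid after at most $2\cdot2nB$ units, which is $4B$ cycles.
All its phases are then undriven and stay in their windows.
If $\xi=0$, a phase in $W_d$ obeys $\dot x_i=-\frac32(x_i-d)$.
\end{proof}

In particular, without disturbances the order parameter $\bigl|N^{-1}\sum_j e^{\mathrm i n\theta_j}\bigr|$ used in \cite{haverkort} tends to $1$.

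\subsection{Randomly generated puzzles}
The benchmark of \cite{haverkort} erases randomly chosen cells from a solved grid.
We now bound the time for this procedure, uniformly over the grid.

\begin{theorem}\label{thm:random}
Erase a uniformly random set of $\eta N$ cells from any solved $n\times n$ grid, and use the forest (F3).
With probability at least $1-n^{-1+o(1)}$ as $n\to\infty$, the following hold for all initial states.
\begin{enumerate}
\item[(a)] If $\eta\le(n\ln n)^{-1/3}$, the TTS of the reset network and of the square-wave pulse network is bounded by a fixed polynomial in $n$.
\item[(b)] If $\eta\le n^{-1/3-\varepsilon}$ for a fixed $\varepsilon>0$, both TTS are bounded by a constant depending only on $\varepsilon$.
\end{enumerate}
In both cases, the pulse network with smooth $G$ reaches a solution within polynomially many cycles.
\end{theorem}

The proof shows that all trees are small, by a first-moment count of connected sets.
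Let $\sigma$ be the solved grid.
For a cell $i$ and a digit $d\ne\sigma_i$, the \emph{block} $e(i,d)$ consists of its \emph{center} $i$ and its \emph{holders}, the cells with digit $d$ in the row, column and subgrid of $i$.
The row and column holders are distinct, but the subgrid holder may coincide with one of them.
A block thus has three or four cells.

\begin{lemma}\label{lem:blocks}
A cell lies in at most $4n$ blocks, of which at most $6b$ have size three.
Two cells lie together in at most $2b$ blocks, of which at most $2$ have size three.
Three cells lie together in at most $6$ blocks.
\end{lemma}

\begin{proof}
A cell $u$ is the center of $n-1$ blocks, and a holder in one block for each of its fewer than $3n$ neighbors.
Among the blocks of size three, it is the center of $2(b-1)$ and the subgrid holder of $2(b-1)$.
Suppose that it is the column holder of such a block and not the subgrid holder.
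The center then lies in one of the other $b-1$ subgrids meeting the column of $u$, in the row where that subgrid has the digit $\sigma_u$.
This gives $b-1$ blocks, and the row case gives $b-1$ more.

If $\sigma_u\ne\sigma_{u'}$, only $e(u,\sigma_{u'})$ and $e(u',\sigma_u)$ can contain both cells.
If $\sigma_u=\sigma_{u'}$, both are holders, and the center is a common neighbor.
The two cells lie in different rows, columns and subgrids, so they have at most $2b$ common neighbors.
Finally, a block is determined by its row holder and its column holder.
This leaves at most $2$ blocks of size three for two cells with the same digit, and at most $6$ blocks for three such cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Call a block \emph{active} if all its cells are erased.
A digit $d\ne\sigma_i$ is a candidate of an unknown cell $i$ exactly when $e(i,d)$ is active.
Suppose that $i$ and $j$ compete for $d$.
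If $d=\sigma_j$, the active block $e(i,d)$ contains both, and the case $d=\sigma_i$ is symmetric.
Otherwise $e(i,d)$ and $e(j,d)$ are both active, and they share the holder in a row, column or subgrid common to $i$ and $j$.
Every tree of (F3) therefore lies within a set of cells connected by active blocks.

Suppose that such a set has at least $s\ge2$ cells, and start a list with one of them.
While the list has fewer than $s$ cells, take as \emph{anchor} the earliest listed cell lying in an active block not contained in the list.
Append the new cells of one such block in reading order.
This takes between $(s-1)/3$ and $s-1$ steps.
The positions of the anchors form a nondecreasing sequence in $\{1,\dots,s-1\}$, so there are at most $\binom{2s-2}{s-1}\le4^s$ possible sequences of positions.

Any $q$ given cells are all erased with probability at most $\eta^q$.
We therefore give weight $\eta^q$ to a step that adds $q$ cells.
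Fix the current list and the anchor.
By Lemma \ref{lem:blocks}, at most $4n$ blocks add three cells, at most $6b+2bs$ add two, and at most $2s+6\binom s2$ add one.
The possible steps thus have total weight at most
\[
w=4n\eta^3+8s\sqrt n\,\eta^2+5s^2\eta .
\]
If $w\le1$, a union bound over the first cell, the anchor positions and the blocks gives
\begin{equation}\label{eq:tail}
\Pr(\text{some tree has at least }s\text{ cells})\le n^2\,4^s\,w^{(s-1)/3}.
\end{equation}

For (a), take $s=1+\lceil9\ln n/\ln\ln n\rceil$.
Then $w\le5/\ln n$ for large $n$, and \eqref{eq:tail} is at most $n^{-1+o(1)}$.
When all trees have fewer than $s$ cells, Theorem \ref{thm:reset} gives $\mathrm{TTS}\le4s^s\le n^{9+o(1)}$, and \eqref{eq:pulsebound} is at most $n^{27+o(1)}$.

For (b), we may assume $\varepsilon\le\frac1{18}$, and we take $s=1+\lceil3/\varepsilon\rceil$.
Then $w=\mathcal O(n^{-3\varepsilon})$, so \eqref{eq:tail} is $\mathcal O(1/n)$.
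Both time bounds now depend only on $\varepsilon$.

For smooth $G$, summing \eqref{eq:pulsebound} over the at most $N$ trees bounds the first time at which all trees are valid.
\end{proof}

The construction of (F3) does not by itself solve these puzzles.
For small $\varepsilon$ and $\eta\approx n^{-1/3-\varepsilon}$, the expected number of wrong candidates is of order $n^3\eta^4\approx n^{5/3-4\varepsilon}$, and the dynamics must reject all that do not belong to a solution.

\section{Discussion}\label{sec:discussion}
The results show that the loss of accuracy observed in \cite{haverkort,sabo} is not caused by using a single phase per cell.
The pulse network keeps the phase encoding and the form \eqref{eq:kuramoto}, and apart from the reference it couples only Sudoku neighbors.
What makes it succeed is the ordering of the weights.
Strong forward couplings make every conflict cause motion, while weak feedback limits the number of turns that a child can make without advancing its parent.
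Table \ref{tab:properties} lists the properties of the two networks.
Their convergence proofs use only that Sudoku is a graph coloring problem with some colors prescribed, so they apply to any problem of that kind.

\begin{table}[ht]
\centering
\caption{Properties of ONNs for solving Sudoku.}
\label{tab:properties}
\medskip
\begin{tabular}{llll}
\toprule
& ONNs of \cite{haverkort,sabo} & Pulse network & Reset network\\
\midrule
Oscillators & $n^2$ & $n^2$ & $n^2$\\
Nonzero connections & $\mathcal O(n^3)$ & $\mathcal O(n^3)$ & $\mathcal O(n^3)$\\
Coupling depends on & phase differences & phase differences & pairs of phases\\
Success & some runs & all runs & all runs\\
Proved time bound & none & Eq.~\eqref{eq:pulsebound} & $4\max B$ cycles\\
Proved frequency tolerance & none & none & $|\xi_i|\le1/5$\\
\bottomrule
\end{tabular}
\end{table}

The guarantees have costs.
Both time bounds are exponential in the worst case, as is expected for an NP-complete problem.
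The pulse network can be slow even when most digits are forced, because its overhead multiplies along the tree.
It also needs identical natural frequencies, as assumed in \cite{haverkort}, and pulses whose angular width is of order $1/n$.
The reset network removes the overhead and tolerates mismatch, but its couplings are discontinuous and depend on phases measured from the reference.
Its reset weight $7n$ is of the same order as the total weight that one oscillator receives in \cite{haverkort}.

We have run no simulations.
Theorem \ref{thm:random} is asymptotic, its exponents are not optimized, and it does not cover a fixed $\eta$ as $n$ grows.
We therefore do not claim that these networks are faster than those of \cite{haverkort,sabo} on the $9\times9$ puzzles that those networks solve.
For a given puzzle, however, $B$ can be computed from \eqref{eq:B} without integrating any dynamics.
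It remains open whether a smooth network of the form \eqref{eq:kuramoto} can reach a solution from every initial state in time proportional to $B$.

\section{Conclusions}\label{sec:conclusions}
We have given two ONNs with one oscillator per cell and proved that they solve every solvable Sudoku from every initial state.
This raises the success ratio to exactly one for all sizes and all fractions of unknown cells, including those for which earlier ONNs solved no puzzle.
The first network needs only a pulse-shaped coupling, a reference signal and non-reciprocal weights.
The second settles in time proportional to a backtracking search, even under bounded disturbances.
On randomly erased grids the time is polynomial up to $\eta=(n\ln n)^{-1/3}$, and it can be made independent of $n$ for $\eta\le n^{-1/3-\varepsilon}$.

\begin{thebibliography}{99}
\bibitem{todri} A. Todri-Sanial, C. Delacour, M. Abernot and F. Sabo. Computing with oscillators from theoretical underpinnings to applications and demonstrators. \emph{npj Unconventional Computing} 1, 14 (2024).
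\bibitem{allibhoy} A. Allibhoy and F. Pasqualetti. Computing with coupled oscillator networks: optimization, memory, and modern AI primitives. arXiv:2610.39703 (2026).
\bibitem{haverkort} B. F. Haverkort, F. Sbravati, S. Porfir and A. Todri-Sanial. Solving Sudoku using oscillatory neural networks. arXiv:2508.02250 (2025).
\bibitem{sabo} F. Sabo and A. Todri-Sanial. Graph coloring approach to solving Sudoku with oscillatory neural networks. arXiv:2607.15814 (2026).
\bibitem{kuramoto} Y. Kuramoto. \emph{Chemical Oscillations, Waves, and Turbulence}. Springer (1984).
\bibitem{daido} H. Daido. Order function and macroscopic mutual entrainment in uniformly coupled limit-cycle oscillators. \emph{Progress of Theoretical Physics} 88, 1213--1218 (1992).
\bibitem{winfree} A. T. Winfree. Biological rhythms and the behavior of populations of coupled oscillators. \emph{Journal of Theoretical Biology} 16, 15--42 (1967).
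\bibitem{yato} T. Yato and T. Seta. Complexity and completeness of finding another solution and its application to puzzles. \emph{IEICE Transactions on Fundamentals} E86-A, 1052--1060 (2003).
\bibitem{hopfield} J. J. Hopfield. Searching for memories, Sudoku, implicit check bits, and the iterative use of not-always-correct rapid neural computation. \emph{Neural Computation} 20, 1119--1164 (2008).
\bibitem{hewu} Y. He and S. Wu. The Lagrangian brain: a constraint mechanics of mind and machine. arXiv:2611.10737 (2026).
\bibitem{ert} M. Ercsey-Ravasz and Z. Toroczkai. The chaos within Sudoku. \emph{Scientific Reports} 2, 725 (2012).
\bibitem{lagonn} C. Delacour et al. Lagrange oscillatory neural networks for constraint satisfaction and optimization. arXiv:2505.07179 (2025).
\bibitem{freuder} E. C. Freuder and M. J. Quinn. Taking advantage of stable sets of variables in constraint satisfaction problems. \emph{Proceedings of IJCAI}, 1076--1078 (1985).
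\bibitem{collin} Z. Collin, R. Dechter and S. Katz. Self-stabilizing distributed constraint satisfaction. \emph{Chicago Journal of Theoretical Computer Science} (1999).
\bibitem{branicky} M. S. Branicky. Universal computation and other capabilities of hybrid and continuous dynamical systems. \emph{Theoretical Computer Science} 138, 67--100 (1995).
\end{thebibliography}

\end{document}
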